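\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Podest\`a's theorem on homogeneous Chern--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Podest\`a's theorem on special Hermitian metrics on
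homogeneous $T^2$-bundles over products of two compact irreducible Hermitian
symmetric spaces. The Chern curvature is read from a Taylor expansion, and
existence and uniqueness of the invariant Chern--Einstein metric follow together
from the monotonicity of $t/(1+t)^2$ on $[0,1]$. Except on $S^3\times S^3$, this
gives uniqueness for every invariant complex structure, and not only near the
standard one.
\end{abstract}

\maketitle

\section{Introduction}

The curvature of the Chern connection of a Hermitian metric $g$ has two natural
Hermitian traces. The first is a closed form $\rho$ representing $2\pi c_1$. The
second is a tensor $S$, and $g$ is called Chern--Einstein when $S$ is
proportional to $g$. This condition goes back to Gauduchon \cite{G}; see
\cite{ACS} for an account of obstructions and examples.

Podest\`a \cite{P} found solutions on a class $\mathcal C$ of homogeneous
$T^2$-bundles which contains the Calabi--Eckmann manifolds. His main theorem
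gives an invariant metric with $S(g)=g$ for each invariant complex structure, and
its uniqueness near the standard structure. It also excludes balanced and SKT
metrics and shows that $c_1\ge0$. These last statements are now part of the
general theory of C-spaces (\cite{FGV}, \cite{La}), but for the Chern--Einstein
statement we know of no proof other than the original one. There the Chern
connection is computed on root vectors and the Einstein system is reduced to a
cubic. Uniqueness then needs inequalities obtained by computer algebra, an
estimate of a discriminant and some separate low-dimensional cases.

The proof given here starts from the structure equation
$d\theta=\omega_1+\tau\omega_2$ of the bundle and uses no roots. Stokes' theorem
excludes balanced and SKT metrics, and a second order expansion gives the whole
curvature tensor. In suitable unknowns the Einstein system then reads
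\[
n_1t_1+n_2t_2=1,\qquad \frac{t_2}{(1+t_2)^2}=|\tau|^2\frac{t_1}{(1+t_1)^2},
\]
and it has exactly one positive solution by monotonicity. The three-parameter
family of metrics is the one used in \cite{P}. The two integral obstructions are
standard: the balanced one is due to Michelsohn \cite{Mi}, and for
$\p\bp$-exact positive forms and the computation of $\p\bp$ on torus bundles see
\cite{GGP} and \cite[\S\S2--3]{FGV}.

A factor $S^3$ calls for care on two points. First, the standard $S^3\times S^3$
is well known to be SKT, so the statement in \cite{P} needs an exception, which
we determine exactly. Second, such a factor allows invariant metrics outside the
three-parameter family, which the computation in \cite{P} does not cover. We
treat them with the Chern--Lu formula, a tool applied to rigidity questions for
the second Ricci tensor by Broder and Pulemotov \cite{BP}.

In Section 2 we describe the class $\mathcal C$ and deal with balanced and SKT
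metrics. In Section 3 we state and prove the main Theorem. In Section 4, which is
needed only for uniqueness in the presence of a factor $S^3$, we rule out the
additional invariant metrics.

\section{Homogeneous complex manifolds of class $\mathcal C$}

For $j=1,2$ let $Q_j=G_j/K_j$ be a compact irreducible Hermitian symmetric space
of complex dimension $n_j$, with $G_j$ compact, simple and simply connected. Let
$L_j$ be the connected semisimple part of $K_j$. Then (see \cite{He})
\[
\fg_j=\fl_j\oplus\mathbb RZ_j\oplus\fn_j ,
\]
where $Z_j$ spans the center of the Lie algebra of $K_j$ and $\ad Z_j$ is the
complex structure of $\fn_j$. The invariant K\"ahler forms on $Q_j$ are
proportional and Einstein with positive constant. We let $\omega_j$ be the one
which equals its own Ricci form.

The manifolds of class $\mathcal C$ are the products
\[
M=G_1/L_1\times G_2/L_2\longrightarrow Q=Q_1\times Q_2 ,
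\]
and \emph{invariant} refers to $G_1\times G_2$. We put $n=n_1+n_2$, so that $M$
has real dimension $2(n+1)$. If $n_j=1$, then $G_j/L_j=\mathrm{SU}(2)=S^3$. As in
\cite{P}, the complex structure $J$ equals $\ad Z_j$ on $\fn_j$ and preserves
$\ft=\mathbb RZ_1\oplus\mathbb RZ_2$, where it is determined by
\[
JZ_1=aZ_1+bZ_2,\qquad a,b\in\mathbb R,\quad b\neq0 .
\]
The \emph{standard} structure is $a=0$, $b=1$. By the structure theory of Wang and
Tits (\cite{W}; see also \cite[\S1.2]{La}), every invariant complex structure on
$M$ has this form for a suitable choice of the sign of $Z_j$ and, when $n_j=1$,
of its direction in $\mathfrak{su}(2)$.

We use the same symbol for a form on $Q_j$ and its pull-back to $M$. If $B_j$ is
the Killing form of $\fg_j$, the invariant $1$-form $B_j(Z_j,\cdot)$ has
differential $-B_j([Z_j,\cdot],\cdot)$, a nonzero multiple of $\omega_j$. So a
real multiple $\eta_j$ of this $1$-form satisfies $d\eta_j=\omega_j$. The form
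$\theta=\eta_1+\tau\eta_2$ has type $(1,0)$ when $\theta(JZ_1)=i\theta(Z_1)$, that
is, for $\tau=\frac{\eta_1(Z_1)}{\eta_2(Z_2)}\cdot\frac{i-a}{b}$. Thus
\begin{equation}\label{str}
d\theta=\omega_1+\tau\omega_2,\qquad \tau\notin\mathbb R,\qquad
\frac{|\re\tau|}{|\tau|}=\frac{|a|}{\sqrt{1+a^2}} .
\end{equation}

Let $W_j$ be the pull-back of $\Lambda^{1,0}Q_j$, so that
\begin{equation}\label{split}
\Lambda^{1,0}M=\mathbb C\theta\oplus W_1\oplus W_2 .
\end{equation}
At the base point $W_j$ is irreducible under $K_j$, whose center acts by scalars,
and hence under $L_j$. By Schur's lemma, each summand in \eqref{split} has only
one invariant Hermitian product up to scale. We call an invariant Hermitian metric
\emph{adapted} if the three summands are orthogonal, that is, if its fundamental
form is
\begin{equation}\label{adapted}
\Omega=h\,i\theta\wedge\bar\theta+\frac{\omega_1}{x_1}+\frac{\omega_2}{x_2},
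\qquad h,x_1,x_2>0 .
\end{equation}
If $n_j\ge2$, then $L_j$ fixes no nonzero vector of $W_j$ and acts trivially on
the other two summands, so $W_j$ is orthogonal to them for every invariant metric.
In particular, \emph{if $n_1,n_2\ge2$, every invariant Hermitian metric is
adapted}.

A Hermitian metric on $M$, invariant or not, is \emph{balanced} if its
fundamental form satisfies $d\Omega^n=0$, and \emph{SKT} if $\p\bp\Omega=0$.

\begin{proposition}\label{stokes}
$M$ has no balanced metric. It has an SKT metric if and only if $n_1=n_2=1$ and
$a=0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be any Hermitian form. Since $\omega_1$ is nonnegative and nonzero,
\[
0<\int_M\omega_1\wedge\Omega^n=\int_M\eta_1\wedge d\Omega^n ,
\]
so $\Omega$ is not balanced. Next, $d\theta$ has type $(1,1)$, whence
\begin{equation}\label{ddbar}
\p\bp(\theta\wedge\bar\theta)=d\theta\wedge d\bar\theta
=\omega_1^2+2\re\tau\;\omega_1\wedge\omega_2+|\tau|^2\omega_2^2 .
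\end{equation}
Put $\sigma=\omega_1^{n_1-2}\wedge\omega_2^{n_2}$ if $n_1\geq2$, put
$\sigma=\omega_1\wedge\omega_2^{n_2-2}$ if $n_1=1<n_2$, and put $\sigma=1$ if
$n_1=n_2=1$. Then
$\p\bp(\theta\wedge\bar\theta\wedge\sigma)=c\,\omega_1^{n_1}\wedge\omega_2^{n_2}$,
with $c=1$, $|\tau|^2$ and $2\re\tau$ respectively. If $\Omega$ is SKT,
integration by parts gives
\[
c\int_M\Omega\wedge\omega_1^{n_1}\wedge\omega_2^{n_2}=0 .
\]
The integral is positive, so $c=0$, which means $n_1=n_2=1$ and $a=0$. Conversely,
in this case \eqref{ddbar} vanishes and all the metrics \eqref{adapted} are SKT.
\end{proof}

\section{The Chern curvature and the main Theorem}

In holomorphic coordinates we write $\Omega=i\,g_{r\bar s}\,dz_r\wedge d\bar z_s$.
The curvature of the Chern connection and its two traces are
\begin{equation}\label{R}
R_{k\bar lr\bar s}=-\p_k\p_{\bar l}\,g_{r\bar s}
+g^{p\bar q}\,\p_kg_{r\bar q}\;\p_{\bar l}\,g_{p\bar s},\qquad
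\rho_{k\bar l}=g^{r\bar s}R_{k\bar lr\bar s},\qquad
S_{r\bar s}=g^{k\bar l}R_{k\bar lr\bar s}.
\end{equation}
The form $\rho=i\rho_{k\bar l}\,dz_k\wedge d\bar z_l=-i\p\bp\log\det g$ represents
$2\pi c_1(M)$. As in \cite{P}, $c_1(M)\ge0$ means that this class contains a
nonnegative $(1,1)$-form.

\begin{theorem}\label{main}
Let $M$ be of class $\mathcal C$, with an invariant complex structure $J$. Then
$M$ is simply connected and not K\"ahler, and the following hold.
\begin{itemize}
\item[a)] $M$ has no balanced metric. It has no SKT metric, except when
$n_1=n_2=1$ and $a=0$.
\item[b)] There is an invariant Hermitian metric $\bar g$ with
$S(\bar g)=\bar g$. It is the only such metric for every $J$ if
$(n_1,n_2)\ne(1,1)$, and for $|a|\le\frac14$ if $n_1=n_2=1$. In particular, it is
always unique for $J$ near the standard structure.
\item[c)] Every invariant Hermitian metric has $\rho=\omega_1+\omega_2$. Hence
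$c_1(M)\geq0$.
\end{itemize}
\end{theorem}

\begin{remark}
The exception in (a) is absent from the statement in \cite{P}, but it is necessary
by Proposition \ref{stokes}. The argument given there needs two distinct positive
roots in one of the $\fn_j$.
\end{remark}

\subsection{The proof of the main Theorem}
The manifold $M$ is the quotient of a simply connected group by a connected
subgroup, so it is simply connected. Proposition \ref{stokes} gives (a). It also
shows that $M$ is not K\"ahler, since K\"ahler metrics are balanced.

Fix an adapted metric \eqref{adapted}. Let $g^Q$ be the K\"ahler metric
$\omega_1/x_1+\omega_2/x_2$ on $Q$, with curvature $R^Q$, and put
\begin{equation}\label{t}
\psi=\sqrt h\,\theta,\qquad u_1=\sqrt h\,x_1,\qquad u_2=\sqrt h\,\tau x_2,\qquad
t_j=|u_j|^2 .
\end{equation}
Given $o\in M$, choose K\"ahler normal coordinates $z^{(j)}$ on $Q_j$, centered at
the image of $o$, in which
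\[
\omega_j/x_j=i\p\bp f_j,\qquad f_j=|z^{(j)}|^2+O(|z^{(j)}|^4).
\]
List all these coordinates as $z=(z_1,\dots,z_n)$, and set $v_r=u_j$ when $z_r$ is
a coordinate on $Q_j$. By \eqref{str}, the $(1,0)$-form
$\psi+iu_1\p f_1+iu_2\p f_2$ is closed. Near $o$ it is therefore the differential
of a holomorphic function $z_0$, and $z_0,z_1,\dots,z_n$ are holomorphic
coordinates on $M$.

\begin{lemma}\label{curv}
At $o$ the metric is the identity matrix, and the only components of $R$ which can
be nonzero are
\begin{equation}\label{Radapted}
R_{k\bar l0\bar0}=|v_k|^2\delta_{kl},\qquad
R_{k\bar lr\bar s}=R^Q_{k\bar lr\bar s}-v_r\bar v_s\,\delta_{ks}\delta_{lr}
\qquad(1\le k,l,r,s\le n).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi=dz_0-i\sum_rv_r\bar z_r\,dz_r+O(|z|^3)$, with coefficients
independent of $z_0$. Hence
\[
g_{0\bar0}=1,\qquad g_{0\bar s}=i\bar v_sz_s+O(|z|^3),\qquad
g_{r\bar s}=g^Q_{r\bar s}+v_r\bar v_s\,\bar z_rz_s+O(|z|^4).
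\]
The only nonzero first derivatives at $o$ are $\p_sg_{0\bar s}=i\bar v_s$ and their
conjugates. Substituting in \eqref{R} gives \eqref{Radapted}.
\end{proof}

The Ricci form of $g^Q$ is $\omega_1+\omega_2$, which on $Q_j$ is $x_j$ times the
metric. When we trace \eqref{Radapted} over the last two indices, the terms
$|v_k|^2$ cancel and we get $\rho=\omega_1+\omega_2$. The volume forms of any two
invariant metrics differ by a constant factor, so they all have this same $\rho$.
This proves (c).

Tracing over the first two indices shows that $S$ is diagonal, with
\[
S_{0\bar0}=n_1t_1+n_2t_2,\qquad
S_{r\bar r}=x_j-t_j\quad\text{if $z_r$ is a coordinate on $Q_j$}.
\]
Therefore an adapted metric satisfies $S(g)=g$ if and only if
\begin{equation}\label{E}
n_1t_1+n_2t_2=1,\qquad x_1=1+t_1,\qquad x_2=1+t_2 .
\end{equation}

\begin{lemma}\label{unique}
For every $J$, exactly one adapted metric satisfies $S(g)=g$.
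\end{lemma}

\begin{proof}
Let $F(t)=t/(1+t)^2$. By \eqref{t}, a solution of \eqref{E} has $F(t_1)=h$ and
$F(t_2)=h|\tau|^2$, so
\begin{equation}\label{E2}
t_1,t_2>0,\qquad n_1t_1+n_2t_2=1,\qquad F(t_2)/F(t_1)=|\tau|^2 .
\end{equation}
Conversely, each solution of \eqref{E2} comes from exactly one solution of
\eqref{E}, namely $x_j=1+t_j$, $h=F(t_1)$.

Now $F(0)=0$, and $F$ is strictly increasing on $[0,1]$ because
$F'(t)=(1-t)/(1+t)^3$. As $t_2$ increases from $0$ to $1/n_2\le1$ along the segment
$n_1t_1+n_2t_2=1$, the number $t_1$ decreases from $1/n_1\le 1$ to $0$. So
$F(t_2)/F(t_1)$ increases strictly and continuously from $0$ to $+\infty$, and
takes the value $|\tau|^2$ exactly once.
\end{proof}

This proves the existence in (b). It also proves the uniqueness when
$n_1,n_2\ge2$, since all invariant metrics are then adapted. When some $n_j=1$,
the uniqueness follows from Lemma \ref{unique} and Proposition \ref{S3} below.
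\qed

\section{Invariant metrics in the presence of a factor $S^3$}

Let $g,g^0$ be Hermitian metrics on a complex manifold, with Chern connections
$\nabla,\nabla^0$ on $\Lambda^{1,0}$. The two connections have the same
$(0,1)$-part, so $D=\nabla-\nabla^0$ is a $(1,0)$-form with values in the
endomorphisms. The Chern--Lu formula (\cite{Lu}, \cite[Lemma 4.1]{YZ}) for the
identity map states that
\begin{equation}\label{CL}
g^{k\bar l}\p_k\p_{\bar l}\,(\tr_gg^0)
=|D|^2+g^{k\bar s}g^{r\bar l}\,S(g)_{k\bar l}\,g^0_{r\bar s}
-g^{k\bar l}g^{r\bar s}R^0_{k\bar lr\bar s}.
\end{equation}
Here $R^0$ is the curvature of $g^0$, and $|D|^2=\sum_r|D\alpha_r|_g^2$ for any
$g^0$-unitary coframe $(\alpha_r)$.

\begin{proposition}\label{S3}
Let $g$ be an invariant Hermitian metric on $M$ with $S(g)=g$. If $n_1=n_2=1$,
assume that $|a|\le\frac14$. Then $g$ is adapted.
\end{proposition}

\begin{proof}
Let $\la\,,\ra$ be the product induced by $g$ on $\Lambda^{1,0}M$, linear in the
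first argument. Let $g^0$ be the adapted metric which induces the same product on
each summand of \eqref{split}. We use the notation and coordinates of Section 3
for $g^0$.

If $n_j=1$, then $W_j$ is spanned by a left-invariant form $\vp_j$ on
$\mathrm{SU}(2)$, which we take of unit length. By the Maurer--Cartan equations,
$d\vp_j$ is a nonzero multiple of $\eta_j\wedge\vp_j$. Since $\eta_j$ is a nonzero
real form in the span of $\psi$ and $\bar\psi$, we get
\[
\bp\vp_j=\lambda_j\,\bar\psi\wedge\vp_j,\qquad\lambda_j\neq0 .
\]
Put $\ve=\la\vp_1,\vp_2\ra$ if $n_1=n_2=1$, and $\ve=0$ otherwise. By Section 2, we
must show that $\ve=0$ and that $\la\psi,\vp_j\ra=0$ whenever $n_j=1$.

\emph{Step 1: the value of $|D|^2$.} At $o$ the three diagonal blocks of
$(g^{r\bar s})$ are identity matrices. The block pairing $W_1$ with $W_2$ is zero
or a single entry of modulus $|\ve|$. Hence $\tr_gg^0=n+1$. As $S$ and $\rho$ have
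the same trace, Theorem \ref{main}(c) gives $n+1=n_1x_1+n_2x_2$. Since $g^Q$ is a
product metric, \eqref{Radapted} yields
\[
g^{k\bar l}g^{r\bar s}R^0_{k\bar lr\bar s}
=\sum_{r=1}^n|v_r|^2+n_1x_1+n_2x_2-\sum_{r,s=1}^nv_r\bar v_s|g^{r\bar s}|^2
=n+1-2\re(u_1\bar u_2)\,|\ve|^2 .
\]
The left side of \eqref{CL} vanishes, and the term containing $S(g)$ equals
$\tr_gg^0=n+1$. Therefore
\begin{equation}\label{D}
|D|^2=-2\re(u_1\bar u_2)\,|\ve|^2 .
\end{equation}

\emph{Step 2: reduction to $\ve=0$.} Let $X$ be a vector of type $(1,0)$. If
$\alpha,\beta$ are $(1,0)$-forms and $\la\alpha,\beta\ra$ is constant, then
\begin{equation}\label{dual}
\la\nabla_X\alpha,\beta\ra=-\la\alpha,\nabla_{\bar X}\beta\ra
=-\la\alpha,\iota_{\bar X}\bp\beta\ra ,
\end{equation}
and likewise for $g^0$. If $\beta$ is $\psi$ or a local form pulled back from $Q$,
then $\iota_{\bar X}\bp\beta$ lies in $W_1\oplus W_2$. So \eqref{dual} for $g^0$
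gives $\nabla^0_X\psi=0$. For invariant $\alpha$ and $n_j=1$, \eqref{dual} gives
\begin{equation}\label{n1}
\la\nabla_X\alpha,\vp_j\ra=-\bar\lambda_j\la\alpha,\vp_j\ra\,\psi(X).
\end{equation}
Taking $\alpha=\psi$, we obtain
\begin{equation}\label{q}
|\lambda_j\la\psi,\vp_j\ra|\le|D\psi| .
\end{equation}
If $\ve=0$, then $D=0$ by \eqref{D}, and \eqref{q} shows that $g$ is adapted. This
settles every case except $n_1=n_2=1$.

\emph{Step 3: the case $n_1=n_2=1$.} Here
$\bp\psi=i\sum_ju_j\,\vp_j\wedge\bar\vp_j$, so for invariant $\alpha$
\begin{equation}\label{n2}
\la\nabla_X\alpha,\psi\ra=-i\sum_j\bar u_j\la\alpha,\vp_j\ra\,\vp_j(X).
\end{equation}
Formulas \eqref{n1} and \eqref{n2} for $g^0$ give
$\nabla^0_X\vp_1=-i\bar u_1\vp_1(X)\,\psi-\bar\lambda_1\psi(X)\,\vp_1$. Together
with \eqref{n2} for $g$, this yields
\[
\la D_X\vp_1,\psi\ra=\bar\lambda_1\la\vp_1,\psi\ra\,\psi(X)-i\bar u_2\,\ve\,\vp_2(X).
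\]
By \eqref{q} and the triangle inequality,
$|u_2\ve|\le|D\vp_1|+|D\psi|\le\sqrt2\,|D|$. In the same way
$|u_1\ve|\le\sqrt2\,|D|$. Multiplying these bounds and using \eqref{D}, \eqref{t}
and \eqref{str}, we find
\[
|u_1u_2|\,|\ve|^2\le2|D|^2\le\frac{4|a|}{\sqrt{1+a^2}}\;|u_1u_2|\,|\ve|^2 .
\]
For $|a|\le\frac14$ the fraction is less than $1$. Hence $\ve=0$, and Step 2
applies.
\end{proof}

\begin{remark}
We do not claim that the constant $\frac14$ is optimal. For larger $|a|$, Lemma
\ref{unique} still gives uniqueness on $S^3\times S^3$ among adapted metrics.
\end{remark}

\end{document}
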